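# Persistent Fractional Magnetic Oscillations in Type-II Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besides the ordinary de Haas-van Alphen harmonics, the grand potential of a clean vortex lattice has a field dependence which has been described as aperiodic or erratic. Starting from the Bogoliubov-de Gennes equations with an Abrikosov order parameter, we calculate its Fourier amplitude at every non-integer multiple of the Onsager frequency, in the limit of large Landau level index. The result holds for any fixed ratio of the pairing self-energy to the cyclotron energy, and all orders in the pairing are controlled. The triangular lattice has a dense set of sharp lines, periodic in $1/B$, whose amplitudes are Gauss sums multiplied by Lifshitz-Kosevich factors. Among the lines with the weakest thermal damping, the strongest in the grand potential lies at exactly one third of the Onsager frequency. Such lines occur precisely for lattices with complex multiplication, and they survive in three dimensions.

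## I. Introduction

De Haas-van Alphen (dHvA) oscillations are seen below $H_{c2}$ in many type-II superconductors [1]. Most theories of the effect [2-7] calculate the extra damping of the harmonics of the Onsager frequency $f_0$.

Norman and MacDonald [4] solved the Bogoliubov-de Gennes (BdG) equations numerically for a triangular vortex lattice, with the Landau level index $n_\mu$ at the Fermi level between 20 and 27. Once the pairing self-energy exceeded $\hbar\omega_c$, they found sizable variations of the magnetization in which no period could be recognized. They considered other periods unlikely, but could not exclude them.

The closest later work is that of Zhuravlev and Maniv [8,9]. They expressed the quartic term of the Gor'kov expansion as a fourfold integral of a lattice theta function, and obtained the ordinary harmonics from two singular points of that function. They evaluated the erratic remainder numerically, attributed it to umklapp scattering across the Fermi surface diameter, and described it as quasi-periodic in $\sqrt{n_\mu}$.

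Here we show that this remainder contains sharp lines periodic in $1/B$, and we determine all of them. Non-Onsager frequencies are familiar in normal metals [10]. Those found here have frequency ratios set by the shape of the vortex lattice alone. We also prove that higher orders in the pairing neither change the leading amplitudes nor add lines of the same size, however large the fixed self-energy is compared with $\hbar\omega_c$.

The calculation has three limitations.

(i) The order parameter has the Abrikosov form with a prescribed amplitude. We do not solve the gap equation.

(ii) The self-energy, temperature and pairing cut-off are arbitrary, but are held fixed in units of $\hbar\omega_c$ as $n_\mu\to\infty$. The cut-off may be removed afterwards. In Ref. 4 it was proportional to the chemical potential.

(iii) The band is parabolic, the field is uniform and the ensemble is grand canonical. Disorder and Zeeman splitting are omitted.

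Section II gives the formalism and reduces the problem to moments of the pairing matrix elements. Section III evaluates the fourth moment and bounds the sixth and eighth. Section IV derives the line spectrum, and Section V summarizes.

## II. Bogoliubov-de Gennes formalism

We set $\hbar\omega_c$, $k_B$ and the magnetic length equal to one, and write $x=n_\mu=f_0/B-1/2$ and $\xi_N=N-x$. The vortex lattice $\Lambda$ has cell area $\pi$ and consists of the complex numbers

$$G=ma_x-i(l+\sigma m)\pi/a_x,\qquad m,l\in\mathbb Z .$$

For the triangular lattice $\sigma=1/2$ and $|G|^2=(2\pi/\sqrt3)(m^2+ml+l^2)$.

In the Landau level basis the secular matrix at wavevector $\mathbf k$ is [3,4]

$$H=H_0+V,\qquad H_0=\begin{pmatrix}\xi&0\\0&-\xi\end{pmatrix},\qquad V=\begin{pmatrix}0&F\\F^\dagger&0\end{pmatrix},\tag{1}$$

where $F_{NM}=\Delta\sqrt{W(\xi_N)W(\xi_M)}\,Q_{NM}$, $Q_{NM}=d_{NM}\chi_{N+M}(\mathbf k)$, and

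$$d_{NM}^2=2^{-N-M-1}\binom{N+M}{N},\qquad \chi_j(\mathbf k)=\sqrt b\sum_{t\in\mathbb Z}e^{itk_1-i\pi\sigma t^2}h_j(k_2+tb).\tag{2}$$

Here $h_j$ is the normalized Hermite function, $b=\sqrt2a_x$, and $\Delta$ is the root mean square pairing self-energy. A sign $(-1)^N$ has been absorbed in the basis. The cut-off $W\ge0$ is smooth, even and compactly supported. Angular brackets denote the average over $0\le k_1<2\pi$, $0\le k_2<b$, so that $\langle|\chi_j|^2\rangle=1$.

The grand potential per electronic flux quantum is $\Omega=\Omega_N+\delta\Omega$, with

$$\delta\Omega=-T\big\langle \mathrm{Tr}[\ln\cosh(H/2T)-\ln\cosh(H_0/2T)]\big\rangle .\tag{3}$$

We omit the double counting term, which is constant at fixed $\Delta$ and coupling. Apart from a polynomial and exponentially small terms,

$$\Omega_N=\sum_{m\ge1}\frac{2T\cos2\pi mx}{m\sinh 2\pi^2mT}.\tag{4}$$

For a smooth window $w$ with compact support in $(0,\infty)$, define $A(\nu)$ by

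$$\lim_{X\to\infty}\frac1X\int dx\,w(x/X)\,x^{3/2}e^{-2\pi i\nu x}\,\Omega(x)=A(\nu)\int w,\qquad \nu\notin\mathbb Z.\tag{5}$$

A nonzero $A(\nu)$ means that $\Omega$ contains a line $2x^{-3/2}\mathrm{Re}[A(\nu)e^{2\pi i\nu x}]$ of frequency $\nu f_0$, which stays coherent over arbitrarily many periods. The normal state contributes nothing to Eq. (5).

Let $\omega$ run over the positive Matsubara frequencies. The product formula for $\cosh$ gives

$$\delta\Omega=-2T\sum_\omega\langle L(1)-L(0)\rangle,\qquad L(\kappa)=\ln|\det(H_0+\kappa V-i\omega)|.$$

The function $L$ is even. Since $H_0+\kappa V$ is Hermitian, its resolvent at $i\omega$ has norm at most $1/\omega$, so $|L^{(8)}|\le7!\,\omega^{-8}\mathrm{Tr}V^8$. Taylor's theorem therefore gives, for every $\Delta$,

$$\delta\Omega=\Omega_2+\Omega_4+\Omega_6+\mathcal E,\qquad \Omega_{2r}=\frac{2(-1)^r}{r}T\Delta^{2r}\sum_\omega\big\langle\mathrm{Tr}(gQ\bar gQ^\dagger)^r\big\rangle ,\tag{6}$$

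$$|\mathcal E|\le C\Delta^8x^{-2}\sum_{|j-2x|\le C}\langle|\chi_j|^8\rangle .\tag{7}$$

Here $g(\xi)=W(\xi)/(\xi-i\omega)$, and the traces are real because $Q$ is symmetric. We used $d_{NM}^2=(4\pi x)^{-1/2}[1+O(1/x)]$ within the cut-off. Constants $C$ are independent of $x$ and $X$.

## III. Closed Electron-Hole Orbits in the Mixed State

Equations (6) and (7) involve finitely many moments

$$\mathcal M_r(n)=\Big\langle\prod_{i=1}^r\chi_{j_i}\bar\chi_{j_i'}\Big\rangle ,$$

where $n$ is the integer part of $x$ and the offsets $j_i-2n$, $j_i'-2n$ are fixed. For a window $v$ we write

$$[f]=\frac1X\sum_nv(n/X)e^{-2\pi i\nu n}f(n),\qquad R=\sqrt X .$$

### A. Lattice sums

Let $D(G)=\exp(Ga^\dagger-\bar Ga)$ be the oscillator displacement operator. In $\chi_j\bar\chi_{j'}$, call the two summation indices $t+m$ and $t$, and apply Poisson summation to $t$. This gives

$$\chi_j\bar\chi_{j'}=\sum_{G\in\Lambda}(-1)^{ml}e^{imk_1+2\pi i(l+\sigma m)k_2/b}\langle j|D(G)|j'\rangle .$$

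The same standard expansion underlies the Abrikosov ratio in higher Landau levels [11]. Averaging over $\mathbf k$,

$$\mathcal M_r=\sum_{G_1+\dots+G_r=0}\ \prod_i(-1)^{m_il_i}\langle j_i|D(G_i)|j_i'\rangle .\tag{8}$$

The matrix elements are Laguerre functions. Put $J=(j+j'+1)/2$ and $u=|G|^2=4J\sin^2\alpha$. For fixed $d=j-j'$, and uniformly for $\alpha$ in compact subsets of $(0,\pi/2)$, the Plancherel-Rotach formula [12] states that

$$\langle j|D(G)|j'\rangle=\frac{e^{id\arg G}}{\sqrt{\pi J\sin2\alpha}}\Big\{\cos\Big(S(J,u)-\frac{d\pi}2-\frac\pi4\Big)+O(J^{-1})\Big\},\tag{9}$$

with $S=J(2\alpha+\sin2\alpha)$. Differentiation gives

$$\partial_JS=2\alpha,\qquad \partial_J^2S=-\frac{\tan\alpha}{J},\qquad \partial_uS=\frac{\cot\alpha}2,\qquad S=2J\alpha+\frac u2\cot\alpha.\tag{10}$$

### B. A bound from orbit closure

We need a bound which remains valid where Eq. (9) fails. Let $0\le\zeta\le1$ be a smooth function on $\{y\in\mathbb C^r:\sum y_i=0\}$, constant outside a bounded set. Let $\mathcal M_r^\zeta$ be Eq. (8) with the extra factor $\zeta(\mathbf G/\sqrt{2n})$.

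For two $r$-tuples of angles $\theta,\theta'$, define

$$Y_i=e^{i\theta_i}-e^{i\theta_i'},\qquad P(\theta)=\Big(\sum_ie^{i\theta_i},\ \sum_i\theta_i \bmod 2\pi\Big),$$

$$d\mu_R=\sum_{\delta=\pi\nu,\ \pi\nu+\pi}\frac{R^3\,d\theta\,d\theta'}{\big(1+R\,|P(\theta)-P(\theta')-(0,\delta)|\big)^{10}} .$$

This measure concentrates on the solutions of $P(\theta)-P(\theta')=(0,\delta)$, which we call closed orbits. We claim that for each $\eta>0$ and all sufficiently large $R$,

$$\big|[\mathcal M_r^\zeta]\big|\le CR^{r-3}\,\mu_R\{\mathrm{dist}(Y,\mathrm{supp}\,\zeta)\le\eta\}+R^{-10},\tag{11}$$

with $C$ independent of $\zeta$ and $\eta$.

To prove this, insert coherent states, for which $\langle j|z\rangle=e^{-|z|^2/2}z^j/\sqrt{j!}$:

$$\langle j|D(G)|j'\rangle=\frac1\pi\int d^2z\,e^{i\,\mathrm{Im}(G\bar z)}\langle j|z\rangle\langle z'|j'\rangle,\qquad z'=z-G.$$

As a function of $|z|$, $\ln|\langle j|z\rangle|$ peaks at $\sqrt j$ and has second derivative at most $-1$. Its $j$ derivative is $\ln(|z|/\sqrt j)+O(1/j)$, and its $k$th $j$ derivative is $O(j^{1-k})$ for $k\ge2$. For $j$ of order $X$, Stirling's formula then gives

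$$\big|\partial_j^k|\langle j|z\rangle|\big|\le C_kR^{-1/2-k}e^{-(|z|-\sqrt j)^2/4}.$$

Let $\theta_i,\theta_i'$ be the arguments of $z_i,z_i'$, and let $\Theta=\sum(\theta_i-\theta_i')$. The phase of the summand in $[\mathcal M_r^\zeta]$ depends on $n$ only through $e^{2in(\Theta-\pi\nu)}$. Summing by parts in $n$, either ten times or not at all, produces the factor

$$\big(1+R\,\mathrm{dist}(\Theta-\pi\nu,\pi\mathbb Z)\big)^{-10}.$$

Each derivative of $\zeta$ contributes $O_\zeta(R^{-2})$, so it does not affect the constant at large $R$.

Radii which differ from $\sqrt{2n}$ by more than $\sqrt R$ contribute an exponentially small amount. Elsewhere $Y$ lies within $\eta$ of $\mathrm{supp}\,\zeta$.

Now average each $z_i'$ over a lattice cell around $z_i-G_i$. This changes $\Theta$ by $O(1/R)$, so it changes the majorant only through constants, including the width of the Gaussians. The lattice sum becomes an integral over all $z_i,z_i'$ subject to $|\sum(z_i-z_i')|\le C$. This constraint bounds $R|\sum Y_i|$ by a constant times one plus the largest radial deviation. The radial integrals therefore give at most $CR^{2r}(1+R|\sum Y_i|)^{-10}$. Multiplying by the amplitude $R^{-r}$ proves Eq. (11).

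### C. Four Andreev reflections

The lattice will enter through the mean value

$$\gamma(s)=\lim_{U\to\infty}\frac1U\sum_{|G|^2\le U}e^{-is|G|^2}.\tag{12}$$

If the quadratic form $s|G|^2/2\pi$ in $(m,l)$ has rational coefficients, the summand is periodic and $\gamma$ is a normalized Gauss sum. Otherwise $\gamma=0$, by Weyl's equidistribution theorem [13].

Poisson summation gives $\sum e^{-z|G|^2}=z^{-1}\sum e^{-|G|^2/z}$. Put $z=is+\epsilon$ and compare the $1/\epsilon$ singularities. The result is the classical reciprocity law

$$\overline{\gamma(1/s)}=i\gamma(s)/s .\tag{13}$$

Define

$$c(\phi)=\frac{\gamma(s)\,e^{i(\phi-\pi/4)}}{\sqrt{8\pi s}},\qquad s=\tan\frac\phi2,\qquad 0<\phi<\pi,\tag{14}$$

and extend $c$ with period $\pi$.

The moment in $\Omega_4$ is $\mathcal M_2=\langle\chi_{N_1+N_2}\bar\chi_{N_2+N_3}\chi_{N_3+N_4}\bar\chi_{N_4+N_1}\rangle$, with $N_i=n+a_i$. We show that for $\nu\notin\mathbb Z$,

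$$[\sqrt n\,\mathcal M_2]\to\Big(\int v\Big)\sum_{\substack{0<\phi<2\pi\\4\phi\equiv2\pi\nu}}c(\phi)\,e^{i\phi(a_1+a_3)-i(\pi-\phi)(a_2+a_4)} .\tag{15}$$

Congruences are modulo $2\pi$.

Here $G_2=-G_1$. Take $\zeta=1$ near $|y_1|=0$ and near $\{|y_1|\ge2\}$, with support in a small neighborhood of these sets. When $Y$ is close to this support, $\Theta$ is close to a multiple of $2\pi$. Since $\delta$ is not such a multiple, Eq. (11) gives $[\sqrt n\,\mathcal M_2^\zeta]=O(R^{-7})$.

For the other $O(X)$ lattice vectors we use Eq. (9). With $\Sigma=\sum a_i$ and $J=2n+(\Sigma+1)/2$, each term of Eq. (8) equals

$$\frac{\cos[2\alpha(a_2-a_4)]+(-1)^{a_1+a_3}\sin2S(J,u)}{2\pi J\sin2\alpha}+O(X^{-2}).$$

The errors contribute $O(1/R)$ to Eq. (15). The cosine varies smoothly on the scale $n\sim X$, so its contribution is negligible.

For the $e^{2iS}$ part of the sine, apply Poisson summation in $n$. By Eq. (10) the stationary points satisfy $8\alpha\equiv2\pi\nu$, a condition which does not involve $G$. We may assume that $\zeta$ vanishes at these points. The second derivative of the phase is $-8\tan\alpha/J$, and its critical value is $u\cot\alpha+2\alpha(\Sigma+1)$. Each stationary point contributes

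$$\frac{(-1)^{a_1+a_3}}{8X\sin^2\alpha}\sqrt{\frac{\tan\alpha}{8\pi}}\;v\Big(\frac{u}{8X\sin^2\alpha}\Big)e^{iu\cot\alpha+2i\alpha(\Sigma+1)-3\pi i/4}+O(X^{-2}).$$

The phase is exactly quadratic in $G$. By Eq. (12) and partial summation, the sum over $G$ tends to $\int v$ times

$$(-1)^{a_1+a_3}\sqrt{\frac{\tan\alpha}{8\pi}}\;\overline{\gamma(\cot\alpha)}\;e^{2i\alpha(\Sigma+1)-3\pi i/4}.$$

By Eq. (13), this is the term $\phi=\pi+2\alpha$ of Eq. (15). The $e^{-2iS}$ part gives the complex conjugate expression with $8\alpha\equiv-2\pi\nu$, which is the term $\phi=\pi-2\alpha$. This proves Eq. (15).

### D. Six and eight reflections

The prefactor of $\Omega_6$ is $x^{-3/2}$, the same order as the lines, so power counting does not dispose of it. We prove

$$[\mathcal M_3]\to0\quad(\nu\notin\mathbb Z),\qquad\qquad[\mathcal M_4]=o(R)\quad(\nu=0).\tag{16}$$

The reason is that the critical phase is no longer quadratic in the lattice vectors.

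Let $\mathcal U=\{y:\sum y_i=0,\ 0<|y_i|<2\}$. On $\mathcal U$, expand the cosines of Eq. (9) into exponentials. For each choice of signs put $\alpha_i=\pm\arcsin(|y_i|/2)$. After Poisson summation in $n$, the rapidly varying phase is $\sum\pm S(J,u_i)-\pi(\nu+k)J$, with $J=2n$ and $k\in\mathbb Z$. It is stationary when $y=\mathbf G/\sqrt J$ lies in

$$Z=\Big\{y\in\mathcal U:\ \sum\alpha_i\in\frac\pi2(\nu+\mathbb Z)\Big\}.$$

The stationary point is nondegenerate if $\sum\tan\alpha_i\ne0$. Its critical value $\Phi$ is then locally an analytic function of the $u_i$, homogeneous of degree two in $\mathbf G$, and

$$\partial\Phi/\partial u_i=\tfrac12\cot\alpha_i,\qquad u_i(1+\cot^2\alpha_i)=4J.\tag{17}$$

Call $y$ *exceptional* if it lies outside $\mathcal U$, or if, for some choice of signs, it lies in $Z$ and one of the following holds:

- (a) the $y_i$ are collinear;
- (b) $\sum\tan\alpha_i=0$;
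- (c) all third derivatives of $\Phi$ with respect to $\mathbf G$ vanish.

The exceptional set is closed. We show that it carries no weight, and that the remaining terms cancel.

*Step 1. Closed orbits with exceptional $Y$ have zero $(2r-3)$-dimensional measure.*

The map $(\theta,\theta')\mapsto Y$ is a local diffeomorphism where $0<|Y_i|<2$, so (a)-(c) may be examined in the variables $y$.

For $r=4$ the collinear set has dimension $4<5$. For $r=3$ it has dimension three. On it, say, $|y_3|=|y_1|+|y_2|$, and $\sum\alpha_i$ has a nonzero mixed derivative in $|y_1|,|y_2|$. It therefore meets $Z$ in a null set.

Away from (a) the $|y_i|$ are independent coordinates, and $Z$ is an analytic manifold of dimension $2r-3$. It suffices to show that neither (b) nor (c) holds on an open subset of $Z$. For (b), the derivative of $\sum\tan\alpha_i$ along $Z$ with respect to $\alpha_1$ is $\sec^2\alpha_1-\sec^2\alpha_r$. This cannot stay zero as $\alpha_2$ varies.

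If (c) held on an open subset, homogeneity would make $\Phi$ a quadratic form in $\mathbf G$ on an open cone. We exclude this in each case.

For $r=3$, a rotation invariant quadratic form is a linear combination of $u_1,u_2,u_3$ and the area $\mathcal T$ of the triangle with sides $G_i$. If $\beta_i$ is the angle opposite $G_i$, Heron's formula gives $\partial\mathcal T/\partial u_i=\frac14\cot\beta_i$. Hence $\cot\alpha_i=p_i+q\cot\beta_i$ with constants $p_i,q$. By Eq. (17) and the sine rule,

$$\sin^2\beta_i+(p_i\sin\beta_i+q\cos\beta_i)^2$$

is the same for all $i$. Any two of the angles vary independently, so each expression is constant. This requires $p_iq=0$ and $q^2=1+p_i^2$, that is, $p_i=0$ and $q=\pm1$. Then $\sum\alpha_i$ is a multiple of $\pi$, which contradicts $\nu\notin\mathbb Z$.

For $r=4$, eliminate $G_4$. The difference of the gradients of $\Phi$ in $G_1$ and $G_2$ is $G_1\cot\alpha_1-G_2\cot\alpha_2$, and it would be linear in $\mathbf G$. Fix non-parallel $G_1,G_2$ with $u_1\ne u_2$. Then $(\cot\alpha_1,\cot\alpha_2)$ is an affine function of $G_3$. By Eq. (17) it lies on a nondegenerate hyperbola, so it is constant. Thus $J$ and $\alpha_3+\alpha_4$ are constant. This is impossible, because $|G_3|$ and $|G_4|$ vary independently.

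It remains to treat $|Y_i|=0$ or $2$, that is, $e^{i\theta_i'}=\pm e^{i\theta_i}$. Three unit complex numbers with sum $e_1$ and product $e_3$ are the roots of

$$t^3-e_1t^2+\bar e_1e_3t-e_3 .\tag{18}$$

For $r=4$, the angles $\theta$ fix $\theta_i'$ up to two choices, and closure then fixes the other three primed angles up to order. The dimension is at most four.

For $r=3$, closure fixes $\theta'$ up to order. In addition, $\pm e^{i\theta_i}$ must be a root of Eq. (18) with $e_3$ replaced by $e_3e^{-i\delta}$. This algebraic condition on $\theta$ fails at $e_1=0$, because $e^{i\delta}\ne\pm1$. The dimension is at most two.

*Step 2. A neighborhood of the exceptional set contributes little.*

We must first rule out a concentration of $\mu_R$ at the critical points of $P$. These are the tuples with at most two distinct angles, and they form a closed null set. Let $O$ be a small open neighborhood of this set. Let $\rho$ and $\rho_O\le\rho$ be the densities of the images under $P$ of $d\theta$ and of its restriction to $O$. Then

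$$\mu_R\{\theta\in O\}=\sum_\delta\int\frac{R^3\,d^3h}{(1+R|h|)^{10}}\int d^3p\;\rho_O(p)\,\rho\big(p-(0,\delta)-h\big).\tag{19}$$

We claim that the upper limit of Eq. (19) as $R\to\infty$ tends to zero as $O$ shrinks.

For $r=4$, Plancherel's theorem gives $\int\rho^2\propto\sum_m\int_0^\infty \mathrm J_m(q)^8q\,dq$, where $\mathrm J_m$ is a Bessel function. For $q\ge1$ the uniform Bessel asymptotics [14] imply

$$|\mathrm J_m(q)|\le Cq^{-1/4}\big(\big|q-|m|\big|+q^{1/3}\big)^{-1/4}.$$

Hence $\sum_m\mathrm J_m^8\le Cq^{-7/3}$, and $\rho$ is square integrable. Equation (19) is at most $C\|\rho_O\|_2\|\rho\|_2$, which tends to zero by dominated convergence.

For $r=3$, the map $P$ is at most six-to-one and its Jacobian is $\frac12\sqrt{\mathcal D}$, where $\mathcal D=\prod_{i<k}|e^{i\theta_i}-e^{i\theta_k}|^2$. Put $\lambda=|e_1|$ and $\psi=\arg(e_1^3\bar e_3)$. The discriminant of Eq. (18) gives

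$$\mathcal D=27-18\lambda^2-\lambda^4+8\lambda^3\cos\psi=8\lambda^3[\cos\psi-f(\lambda)],\qquad f'=\frac{(\lambda^2-9)^2}{8\lambda^4},$$

and $\rho\le12|\mathcal D|^{-1/2}$.

At a common zero of $\mathcal D(\lambda,\psi)$ and $\mathcal D(\lambda,\psi+\delta)$ we have $\sin(\psi+\delta)=-\sin\psi\ne0$, because $\delta\not\equiv0$. Thus $|f|<1$ there, and $f'\neq0$ because $f(3)=1$. The two gradients are therefore independent. Near such a point the two discriminants serve as coordinates $s_1,s_2$, also after a small shift $h$, and the product of the densities is at most $C|s_1s_2|^{-1/2}$. Near any other point one of the two densities is bounded.

The products $\rho(p)\rho(p-(0,\delta)-h)$ are thus uniformly integrable for $|h|$ below a fixed small number. Larger $h$ contribute $O(R^{-7})$ to Eq. (19). Since $\rho_O\to0$ in measure, the claim follows.

For $\theta\notin O$ the three closure conditions have independent gradients. There $\mu_R$ tends to a bounded density times the surface measure on closed orbits. By Step 1, a small enough neighborhood of the exceptional set has arbitrarily small limiting measure.

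Equation (11) now shows that, for any $\epsilon>0$, there is a $\zeta$ equal to one near the exceptional set with

$$\limsup_{R\to\infty}R^{3-r}\big|[\mathcal M_r^\zeta]\big|\le\epsilon .\tag{20}$$

*Step 3. The remaining terms cancel.*

The support of $1-\zeta$ is a compact subset of $\mathcal U$. The error in Eq. (9), summed over $O(R^{2r-2})$ lattice points, is $O(R^{r-4})$.

Split $1-\zeta$ into finitely many smooth pieces of small support. A piece which misses $Z$ has no stationary point and is negligible. For any other piece, stationary phase in $n$ gives

$$R^{-r-1}\sum_{\mathbf G}\pm\,\mathcal A(\mathbf G/R)\,e^{i\Phi(\mathbf G)}+O(R^{r-5}),\tag{21}$$

with $\mathcal A$ smooth and compactly supported. The sign is constant on cosets of $(2\Lambda)^{r-1}$.

A nonzero cubic form cannot vanish on a whole lattice. For a small enough piece there is therefore a vector $e\in(2\Lambda)^{r-1}$ with $|\partial_e^3\Phi|\asymp1/R$ throughout.

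Van der Corput's test [15] states that if $|f'''|\asymp\lambda$ on an interval of length $N\geq1$, then

$$\sum e^{if(n)}=O\big(N\lambda^{1/6}+N^{1/2}\lambda^{-1/6}\big).$$

With partial summation, it bounds the sum along each line in the direction $e$ by $O(R^{5/6})$. There are $O(R^{2r-3})$ such lines, so Eq. (21) is $O(R^{r-3-1/6})$. Together with Eq. (20), this proves Eq. (16).

## IV. Persistent Fractional Magnetic Oscillations

We now insert Eq. (6) into Eq. (5).

By Eq. (16), the average of $\langle|\chi_j|^8\rangle$ over $j$ of order $X$ is $o(R)$. Equation (7) then shows that $\mathcal E$ contributes $X^{-1/2}o(R)\to0$.

In the other terms write $x=n+\tau$, with $0\le\tau<1$, and $N_i=n+a_i$. The sums over $a_i$ are finite and the sums over $\omega$ converge absolutely.

In $\Omega_2$ the moment is $\langle|\chi_j|^2\rangle=1$. The other factors vary smoothly on the scale $n\sim X$, so this contribution vanishes faster than any power of $X$.

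For $r=2,3$ we replace $w(x/X)x^{3/2}\prod d_{NM}$ by $w(n/X)n^{3/2}(4\pi n)^{-r/2}$. The difference is $O(R^{1-r})$. By Hölder's inequality the average of $|\mathcal M_r|$ is $O(R^{r/4})$, so the resulting error tends to zero. The contribution of $\Omega_6$ then vanishes by Eq. (16).

For $\Omega_4$ we use Eq. (15). The sums over $a_i$ factorize, and Poisson summation gives

$$\sum_ag(a-\tau)e^{i\phi a}=2\pi i\sum_{t\equiv\phi}K_\omega(t)e^{it\tau},\qquad K_\omega(t)=\int_0^\infty ds\,e^{-\omega s}\,\check W(t-s).$$

Here $\check W(t)=(2\pi)^{-1}\int W(\xi)e^{it\xi}d\xi$ is real. The hole sums are the complex conjugates, with $\phi$ replaced by $\pi-\phi$.

The four sums give $(2\pi)^4\prod_iK_\omega(t_i)$, which multiplies the prefactor $T\Delta^4/4\pi$. After integration over $\tau$, the times satisfy

$$t_1\equiv t_3\equiv\phi,\qquad t_2\equiv t_4\equiv\pi-\phi,\qquad t_1-t_2+t_3-t_4=2\pi\nu.\tag{22}$$

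Their sum is $2\pi m$ with $m$ an integer. Put $\phi_m^\pm=\pi(m\pm\nu)/2$. The solutions of Eq. (22) are $t_{1,3}=\phi_m^+\pm\pi k$ and $t_{2,4}=\phi_m^-\pm\pi l$, with $m+k+l$ odd. We have proved our main result.

**Theorem.** *For every lattice, every cut-off $W$, every $\Delta$, every $T>0$ and every $\nu\notin\mathbb Z$, the limit in Eq. (5) exists, and*

$$A(\nu)=4\pi^3T\Delta^4\sum_\omega\sum_{m+k+l\ \mathrm{odd}}c(\phi_m^+)\prod_{\epsilon=\pm1}K_\omega(\phi_m^++\epsilon\pi k)\,K_\omega(\phi_m^-+\epsilon\pi l).\tag{23}$$

To remove the cut-off, take $W(\xi)=W_0(\xi/\omega_D)$ with $W_0(0)=1$, and let $\omega_D\to\infty$. Then $K_\omega(t)$ tends to $e^{-\omega t}$ for $t>0$ and to zero for $t<0$. The times in Eq. (23) are bounded away from zero, and there $|K_\omega(t)|\le C\omega^{-1}(1+|t|)^{-2}$ uniformly in $\omega_D\ge1$. Dominated convergence gives

$$\boxed{A_\infty(\nu)=2\pi^3\Delta^4\sum_{m>|\nu|}\mathcal N_m(\nu)\;c\Big(\frac{\pi(m+\nu)}2\Big)\frac{T}{\sinh2\pi^2mT}}\tag{24}$$

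where $\mathcal N_m(\nu)$ counts the integer pairs $(k,l)$ with $2|k|<m+\nu$, $2|l|<m-\nu$ and $m+k+l$ odd. For $|\nu|<1$, $\mathcal N_1=1$.

The $m=1$ term has a simple meaning. A quasiparticle is Andreev reflected at the four corners of a rectangle inscribed in the Fermi circle, with aspect ratio $\tan(\phi/2)$. The total time is one cyclotron period, so the thermal factor is that of the ordinary fundamental. The frequency measures the time spent as an electron minus the time spent as a hole.

*Triangular lattice.* Here $\gamma(s)$ vanishes unless $s=\sqrt3\,p/q$ with coprime positive integers $p,q$. In that case

$$\gamma=q^{-2}\sum_{m,l\bmod q}e^{-2\pi ip(m^2+ml+l^2)/q}.$$

The associated bilinear form has determinant 3. If $3\nmid q$ it is invertible modulo $q$, and squaring the sum gives $|\gamma|=1/q$. The case $3\mid q$ reduces to this one by Eq. (13).

Since $e^{i\phi}=(1+is)/(1-is)$, it follows that $c(\phi)\ne0$ exactly when $e^{i\phi}\in\mathbb Q(\sqrt{-3})$. This field does not contain $i$, so only one parity of $m$ contributes at a given $\nu$. All the contributing terms then have the same phase and cannot cancel. At every $T>0$ and $\Delta\ne0$,

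$$A_\infty(\nu)\ne0\quad\Longleftrightarrow\quad e^{i\pi\nu/2}\ \text{or}\ ie^{i\pi\nu/2}\ \text{lies in}\ \mathbb Q(\sqrt{-3}).\tag{25}$$

The same criterion holds at any finite cut-off $W\neq0$ with $\check W\ge0$, because then $K_\omega>0$.

These frequencies are dense. The only roots of unity in the field are sixth roots, so the rational ones among them are the non-integer multiples of $1/3$.

The lines with an $m=1$ term lie at $\nu=|(4/\pi)\arctan(\sqrt3p/q)-1|$, with $3\nmid q$. The weight of that term in $\Omega$ is proportional to $(pq)^{-1/2}$:

| $(p,q)$ | $(1,1)$ | $(1,2)$ | $(2,1)$ | $(3,1)$ |
|---|---|---|---|---|
| $\nu$ | $1/3$ | $0.091$ | $0.642$ | $0.758$ |
| relative weight | $1$ | $1/\sqrt2$ | $1/\sqrt2$ | $1/\sqrt3$ |

For $\nu=1/3$ we have $\phi=2\pi/3$, $\gamma=1$ and $\mathcal N_m=(m^2+1)/2$ for odd $m$. The corresponding line in $\Omega$ is

$$\frac{\sqrt2\,\pi^{5/2}}{3^{1/4}}\,\frac{\Delta^4}{n_\mu^{3/2}}\,\cos\Big(\frac{2\pi n_\mu}{3}+\frac{5\pi}{12}\Big)\sum_{m\ \mathrm{odd}}\frac{m^2+1}{2}\,\frac{T}{\sinh2\pi^2mT}.\tag{26}$$

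The magnetization involves $\partial\Omega/\partial x$. Integration by parts in Eq. (5) shows that this derivative has the same lines, with amplitudes $2\pi i\nu A(\nu)$.

*Other lattices.* A lattice has complex multiplication when $|G|^2$ is proportional to a rational quadratic form. If it does not, then $\gamma(s)=0$ for all $s>0$, and $A(\nu)$ vanishes identically.

If it does, $|G|^2$ is $2\pi/\sqrt D$ times a primitive integer form of discriminant $-D$. The squaring argument gives $|\gamma(\sqrt D\,p/q)|=1/q$ for $q$ coprime to $pD$. The $m=1$ term of Eq. (24) is then nonzero on a dense set in $(-1,1)$. It dominates at large $T$, so by analyticity each of these amplitudes can vanish only at isolated temperatures.

*Three dimensions.* Motion along the field gives $\delta\Omega^{3D}(x)=\int(dk_z/2\pi)\,\delta\Omega(x-k_z^2/2)$ per unit length. Put $\tilde w(t)=t^{3/2}w(t)$. Writing $\tilde w$ as a Fourier integral gives the uniform asymptotic series

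$$\int dk_z\,e^{-i\pi\nu k_z^2}\,\tilde w\Big(t+\frac{k_z^2}{2X}\Big)\sim\frac{\tilde w(t)}{\sqrt{i\nu}}+\sum_{p\ge1}C_pX^{-p}\tilde w^{(p)}(t).$$

The theorem applies to each term of this series. The truncation error is harmless, because $\delta\Omega$ is polynomially bounded and vanishes for sufficiently negative $x$. Hence

$$A^{3D}(\nu)=\frac{A(\nu)}{2\pi\sqrt{i\nu}}.\tag{27}$$

The ordinary fundamental acquires the same factor with $\nu=1$. Relative to it, the line at $f_0/3$ is stronger in three dimensions than in two, by a factor $\sqrt3$.

## V. Concluding Remarks

The sum of the squared weights $1/pq$ diverges, so no finite set of lines carries most of the power. This suggests why short records show no pattern.

The individual lines are weak at large $n_\mu$. When the $m=1$ term dominates, the ratio of Eq. (26) to the normal state fundamental is

$$9.4\,(\Delta/\hbar\omega_c)^4\,n_\mu^{-3/2}.$$

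Extrapolated to $n_\mu=20$, this reaches unity at $\Delta\approx1.8\,\hbar\omega_c$, close to the self-energy of about $1.6\,\hbar\omega_c$ at which Ref. 4 found a sign change in a single-period harmonic. That comparison is only suggestive. We have not obtained a rate of convergence in Eq. (5), and the theorem does not cover a self-energy growing as $n_\mu^{1/4}$, where the ordinary harmonics are appreciably damped.

In conclusion, we have obtained the complete non-Onsager line spectrum of the vortex lattice at order $n_\mu^{-3/2}$, for every fixed pairing strength. For the triangular lattice, the oscillations of a different period which Ref. 4 sought do exist in this limit, on both sides of $\Delta=\hbar\omega_c$. They are periodic in $1/B$, and they include an exact subharmonic at $f_0/3$ whose leading thermal damping is set by the ordinary cyclotron mass.

## References

1. T. J. B. M. Janssen, C. Haworth, S. M. Hayden, P. Meeson, M. Springford, and A. Wasserman, Phys. Rev. B **57**, 11698 (1998).
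2. K. Maki, Phys. Rev. B **44**, 2861 (1991); M. J. Stephen, Phys. Rev. B **45**, 5481 (1992).
3. M. R. Norman, A. H. MacDonald, and H. Akera, Phys. Rev. B **51**, 5927 (1995).
4. M. R. Norman and A. H. MacDonald, Phys. Rev. B **54**, 4239 (1996); arXiv:cond-mat/9603186.
5. G. M. Bruun, V. N. Nicopoulos, and N. F. Johnson, arXiv:supr-con/9608004.
6. T. Maniv, V. Zhuravlev, I. D. Vagner, and P. Wyder, Rev. Mod. Phys. **73**, 867 (2001).
7. K. Yasui and T. Kita, arXiv:cond-mat/0208012.
8. V. Zhuravlev and T. Maniv, Phys. Rev. B **85**, 104528 (2012).
9. T. Maniv and V. Zhuravlev, arXiv:1210.3172 and arXiv:1405.4973.
10. V. Leeb *et al.*, *A Field Guide to non-Onsager Quantum Oscillations in Metals*, arXiv:2408.15092.
11. K. Yang and A. H. MacDonald, arXiv:cond-mat/0404580.
12. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Theorem 8.22.8.
13. H. Weyl, Math. Ann. **77**, 313 (1916).
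14. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 11.
15. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Theorem 5.11.
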